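# Optimal proof labeling schemes for bounded clique-width and twin-width

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study proof labeling schemes, in which the vertices of a connected graph check a property of the whole graph while each reads only its own label and those of its neighbors.

For graphs with $n$ vertices we show that $O(\log n)$ bits per label suffice for every monadic second-order property when the clique-width is bounded, and for every first-order property when the twin-width is bounded. Both bounds are optimal.

Fraigniaud, Mazoit, Montealegre, Rapaport and Todinca (DISC'23) obtained $O(\log^2 n)$ bits for bounded clique-width. The second logarithm was removed for bounded pathwidth by Baterisna and Chang (PODC'25) and for bounded treewidth by Cook, Kim and Masařík (PODC'25), which left the dense case open. For bounded twin-width we know of no earlier polylogarithmic bound.

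## 1 Introduction

In a *proof labeling scheme*, an untrusted prover gives a label to every vertex of a network, and each vertex accepts or rejects after seeing the labels in its neighborhood. Some labeling must be accepted everywhere if the network has a prescribed property, and none may be if it does not. The cost is the length of the longest label.

Korman, Kutten and Peleg [20] introduced these schemes as a model of local fault detection. Many basic properties cost $\Theta(\log n)$ bits, while others, such as not being 3-colorable, cost nearly $n^2$ [18]. One therefore looks for theorems that give short labels for all properties expressible in a logic, on graphs with some structure.

For monadic second-order logic on graphs of bounded clique-width, the best bound known to us is $O(\log^2 n)$ [15]. Our main result lowers it to $O(\log n)$. We obtain the same bound for first-order logic on graphs of bounded twin-width. These include the graphs of bounded clique-width, every proper minor-closed class, unit interval graphs and the graphs of pattern-avoiding permutations [8]. Neither bound can be improved, since certifying that exactly one vertex of a cycle is marked takes $\Omega(\log n)$ bits [18].

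We start from the nearest common ancestor (NCA) labels of Alstrup, Halvorsen and Larsen [2], which refine those of [1]. They describe a position on each heavy path by a code biased according to subtree sizes. The lengths of the codes telescope, so a single string of $O(\log n)$ bits describes the whole route to a node. We apply this to a clique-width decomposition and attach a constant amount of information to each step of the route. Two neighbors can then justify their edge at their NCA.

The difficulty is that the prover may tell distant vertices different things about the same node of the decomposition. The usual remedy is a spanning tree on each of $\log n$ levels, which costs the second logarithm. We instead use local tests to force every promised piece of the decomposition to appear *at least once*. Any inconsistency then produces a surplus, and one global sum detects it.

### 1.1 Variations and related work.

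Labels of $O(\log n)$ bits for monadic second-order properties were first obtained for bounded treedepth [14]. For bounded treewidth, $O(\log^2 n)$ bits were obtained in [16]. This was improved to $O(\log n)$, first for bounded pathwidth [3] and then in general [9], the latter using the structure theory of Bojańczyk and Pilipczuk [5]. Our theorem implies these bounds and does not use that theory.

First-order properties have $O(\log n)$-bit schemes on classes of bounded expansion [4]. Such classes are sparse, and the notion is incomparable with bounded twin-width.

When labels are trusted, $O(\log n)$ bits determine adjacency in graphs of bounded clique-width [12] or twin-width [6]; see [13] for recent work on minor-closed classes. In particular, clique-width decompositions of logarithmic depth are due to Courcelle and Vanicat [12], and they are also used in [15]. Our contribution is a way to verify such labels with only a constant factor of overhead.

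Section 4 borrows four further ideas: naming nearby parts relative to one's own [6], stopping at the parts that have a common neighbor [7], weak reachability [19], and local types [17].

Our schemes reject every graph that violates the property, whatever its width. They do not certify the exact clique-width or twin-width. Rank-width can be certified exactly (Corollary 3.7).

## 2 Preliminaries

The network $G=(V,E)$ is simple and connected, with $n\ge2$ vertices; a vertex without neighbors can decide any property alone. Each vertex has a distinct *identifier* of $O(\log n)$ bits and an *input* from a fixed finite alphabet. Logarithms are binary.

First-order formulas use equality, adjacency and the inputs. CMSO formulas may also quantify over vertex sets and test their sizes modulo constants. Hidden constants depend on the formula and on the width bound.

A *verifier* is a function of a vertex's identifier, input and label and of its neighbors' labels. It is a *proof labeling scheme for $\varphi$ on a family $\mathcal G$* if the following hold for every choice of identifiers.

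- If $G\in\mathcal G$ satisfies $\varphi$, some labeling makes all vertices accept. The *size* of the scheme is the label length needed for this.
- If any graph $G$, in $\mathcal G$ or not, has a labeling that all vertices accept, then $G$ satisfies $\varphi$.

Every label includes its owner's identifier, which the owner checks. Malformed labels are rejected. The next lemma is standard [18, 20].

**Lemma 2.1.** *Suppose each vertex $v$ can compute an integer $f(v)$ from what it sees. An equation $\sum_v f(v)=F$ can be certified with $O(\log n)$ additional bits, provided the numbers in the honest labeling have $O(\log n)$ bits.*

*Proof.* Take a rooted spanning tree. Each vertex stores $F$, the identifiers of the root and of its parent, its depth, and the sum over its subtree. Neighbors must agree on $F$ and on the root. A vertex other than the root checks that its parent is a neighbor of smaller depth, so the parent pointers form a spanning tree. Each vertex checks its subtotal against those of its children, and the root compares its subtotal with $F$. ∎

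## 3 Clique-width

In this section we first make a decomposition shallow, and then make each of its sets connected in a weak sense. This connectivity lets local tests show that nothing is missing. Kraft's equality will show that nothing is repeated.

### 3.1 A shallow decomposition.

For $X\subseteq V$, two vertices of $X$ are in the same *class* of $X$ if they have the same neighbors outside $X$. A class is *live* if it has such neighbors.

A *decomposition* of $G$ is a rooted tree whose leaves are the vertices of $G$. We write $V_x$ for the set of leaves below a node $x$. The *width* is the largest number of classes of a set $V_x$, and the *arity* of a node is its number of children.

A graph of clique-width at most $k$ has a binary decomposition of width at most $k$, namely the tree of unions of a $k$-expression. This is all we need about clique-width. Put $K=k2^k$.

**Lemma 3.1.** *If $G$ has clique-width at most $k$, it has a decomposition of width at most $K$, arity at most $3$ and depth at most $2\log n+1$.*

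*Proof.* In a binary decomposition of width at most $k$, choose at each inner node a child with the most leaves and call it heavy. The other child is light. A path from the root meets at most $\log n$ light children.

For a maximal heavy path $x_1,\dots,x_m$, put $U_j=V_{x_j}\setminus V_{x_{j+1}}$, where $V_{x_{m+1}}=\emptyset$. A *segment* is a set
$$U_a\cup\dots\cup U_b=V_{x_a}\setminus V_{x_{b+1}}.$$
The class of a vertex in this segment is determined by its class in $V_{x_a}$ and by its neighborhood in $V_{x_{b+1}}$. That neighborhood is a union of classes of $V_{x_{b+1}}$. So a segment has at most $k2^k$ classes.

Start from the segment $V$. Given a segment with at least two vertices, let $p$ be the first index for which $U_a\cup\dots\cup U_p$ contains more than half of it. Its children are the nonempty sets among
$$U_a\cup\dots\cup U_{p-1},\qquad U_p,\qquad U_{p+1}\cup\dots\cup U_b.$$
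If $p<m$, we treat $U_p$ as the full segment of the heavy path starting at the light child of $x_p$. If $p=m$, it is a single vertex.

A step to a left or right child at least halves the size. A step to a middle child enters a light subtree or ends at a leaf. The depth bound follows. ∎

The left and right steps between two middle steps spell a heavy sub-label of [2], with sizes counted in leaves. The route to a vertex is thus its NCA label.

### 3.2 Linked sets.

For $X\subseteq V$, connect two vertices of $X$ if they are adjacent or lie in the same live class of $X$. The components of this auxiliary graph are the *pieces* of $X$. We call $X$ *linked* if it has one piece.

**Lemma 3.2.** *If $G$ has clique-width at most $k$, it has a decomposition of width at most $K$, arity at most $3K$ and depth at most $2\log n+1$ in which every $V_x$ is linked.*

*Proof.* There are no edges between distinct pieces of $X$. So a vertex of a piece $P$ has the same neighbors outside $P$ as outside $X$. Hence $P$ is linked and has no more classes than $X$.

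Since $G$ is connected, $V$ has one piece, and each piece of a set $X\ne V$ contains a live class. Thus a set with at most $K$ classes has at most $K$ pieces.

If $Y\subseteq X$, every piece of $Y$ lies in a piece of $X$. To see this, let $u,v$ be in one live class of $Y$, with a common neighbor $z\notin Y$. If $z\in X$, then $u,z,v$ is a path in $X$. Otherwise $u$ and $v$ are in one live class of $X$.

Now take the decomposition of Lemma 3.1 and replace each node $x$ by one node for each piece of $V_x$. Attach it to the piece of the parent's set that contains it. ∎

### 3.3 Records and local tests.

Fix a CMSO sentence $\varphi$. We use the composition theorem for CMSO [10, Chapter 5] in the following form. Graphs with vertex colors in $\{1,\dots,K\}$ fall into finitely many *types*, and the type determines whether $\varphi$ holds. Consider an operation that takes a disjoint union, adds all edges between specified color classes of different operands, and recolors each color class of each operand. The type of the result depends only on the operation and on the types of the operands.

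A *signature* is a pair $(m,\tau)$, where $1\le m\le K$ and $\tau$ is a type. A *leaf record* consists of an input letter and the signature $(1,\tau)$, where $\tau$ is the type of a single vertex with this letter and color 1. An *inner record* consists of:

- an arity $a$ with $1\le a\le3K$, and signatures $(m_1,\tau_1),\dots,(m_a,\tau_a)$; the pairs $(j,c)$ with $1\le c\le m_j$ are its *sockets*;
- a symmetric relation, *joined*, between sockets with different first coordinates;
- its own signature $(m,\tau)$, and a surjection giving each socket a *class* in $\{1,\dots,m\}$;
- a set of classes declared *live*.

An inner record must satisfy two conditions. First, $\tau$ is the type obtained from $\tau_1,\dots,\tau_a$ by adding edges between joined sockets and coloring each socket by its class. Second, the following graph on $\{1,\dots,a\}$ is connected: $j$ and $j'$ are adjacent if some sockets $(j,c)$ and $(j',c')$ are joined or have the same live class. There are $O(1)$ records.

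A *word* is a sequence $R_0\,j_1\,R_1\cdots j_t\,R_t$. Here $R_t$ is a leaf record, the other records are inner, and the signature of $R_s$ is the $j_s$-th signature listed in $R_{s-1}$.

Suppose that every vertex holds a word, chosen arbitrarily. A *node* is a prefix of one of these words that ends in a record. It is a leaf or an inner node according to that record. A vertex is *below* the nodes that are prefixes of its word.

A vertex has class 1 at its leaf. Suppose its word passes from an inner node $x$, by the index $j$, to a node where it has class $c$. Then it *occupies* the socket $(j,c)$ of $x$, and its class at $x$ is the class of that socket.

Each vertex $v$ performs five tests.

- **(T1)** Its leaf record contains its input, and the type in its first record satisfies $\varphi$.
- **(T2)** For each neighbor $u$, the longest common prefix of their words is an inner node, at which $u$ and $v$ occupy joined sockets.
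- **(T3)** If $v$ occupies a socket of $x$, every socket of $x$ joined to it is occupied by a neighbor of $v$.
- **(T4)** If the class of $v$ at an inner node $x$ is declared live, then $v$ has a neighbor that is not below $x$.
- **(T5)** If $v$ is not below $x$ and a neighbor occupies a socket of $x$, then every socket of $x$ with the same class is occupied by a neighbor of $v$.

The *weight* $\omega(x)$ of a node is the product of the reciprocals of the arities of its records, omitting the last record. The weight of a vertex is that of its leaf.

**Lemma 3.3.** *If $G$ has clique-width at most $k$ and satisfies $\varphi$, there are words of length $O(\log n)$ that pass all tests and whose weights sum to $1$.*

*Proof.* Take the decomposition of Lemma 3.2 and number the classes of each $V_x$. Classes of two different children of $x$ are either completely adjacent or completely nonadjacent, and each lies within one class of $V_x$. Record this information, the live classes, and the types of the induced subgraphs colored by their classes. The connectivity condition holds because $V_x$ is linked.

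Give each vertex the records and child indices on its root path. The tests hold by the definition of classes. The weight of an inner node is divided equally among its children, so the leaf weights sum to 1. ∎

### 3.4 Kraft's equality and a proof labeling scheme.

A dishonest prover may continue the same prefix $x\,j$ with different records at different vertices. The tests need not notice this, but they do ensure that some continuation exists.

**Lemma 3.4.** *If all tests pass, every socket of every inner node is occupied.*

*Proof.* We use induction, starting from the longest nodes. Let $x$ be an inner node, and call an index $j$ *used* if there is a node $y=x\,j\,R$. At least one index is used.

If $j$ is used, all sockets $(j,c)$ of $x$ are occupied. This is clear if $y$ is a leaf, since then $m_j=1$. Otherwise all sockets of $y$ are occupied by induction, and they map onto the $m_j$ classes of $y$.

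Let $j$ be used and let $j'$ be adjacent to it, as witnessed by sockets $s=(j,c)$ and $s'=(j',c')$. Let $v$ occupy $s$. If the sockets are joined, (T3) gives a vertex occupying $s'$. If they have the same live class, (T4) gives a neighbor $z$ of $v$ that is not below $x$, and (T5) at $z$ gives a vertex occupying $s'$. So $j'$ is used. By the connectivity condition, every index is used. ∎

**Lemma 3.5.** *Suppose all tests pass and the weights of the vertices sum to $1$. Then each inner node has exactly one child for each of its indices, and each leaf is the word of exactly one vertex.*

*Proof.* By (T2) and the connectivity of $G$, all words have the same first record. So there is one root, of weight 1. Let $\mu(x)$ be the total weight of the vertices below $x$. We show by induction that $\mu(x)\ge\omega(x)$.

At a leaf this is clear, with equality only if a single vertex has that word. An inner node of arity $a$ has at least one child for each index by Lemma 3.4, and every child has weight $\omega(x)/a$. The inequality follows. Equality requires exactly one child per index and equality at every child.

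Equality holds at the root by assumption, and therefore everywhere. ∎

**Theorem 3.6.** *For every $k$ and every CMSO sentence $\varphi$, there is a proof labeling scheme of size $O(\log n)$ for $\varphi$ on the graphs of clique-width at most $k$.*

*Proof.* The labels contain words, subject to (T1)–(T5), and a certificate that the weights sum to 1. For the latter, all vertices store a common denominator of the weights and apply Lemma 2.1. In the labeling of Lemma 3.3, the denominator $((3K)!)^{\lceil2\log n+1\rceil}$ will do. Hence the size is $O(\log n)$.

Suppose all vertices of some graph accept. By Lemma 3.5 the nodes form a decomposition of that graph. We claim that $u$ and $v$ are adjacent exactly when they occupy joined sockets at their NCA $x$.

Necessity is (T2). For sufficiency, follow the path from the child of $x$ containing $u$ down to $u$. We show that at each node $y$ on it, $v$ has a neighbor below $y$ with the same class at $y$ as $u$. At the first node this follows from (T3), and (T5) carries it from each node to the next. At the leaf, the neighbor must be $u$ itself.

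The graph is therefore the one built by the operations in the records. By the composition theorem every recorded type is correct, and (T1) shows that $\varphi$ holds. ∎

**Corollary 3.7.** *For every $k$ and every CMSO sentence $\varphi$, the property "$G$ has rank-width at most $k$ and satisfies $\varphi$" has a scheme of size $O(\log n)$ on the family of all graphs.*

*Proof.* Having rank-width at most $k$ is CMSO-definable [11] and implies clique-width less than $2^{k+1}$ [21]. Apply Theorem 3.6 to the conjunction. ∎

The same argument recovers the theorem of [9]. Treewidth at most $k$ is definable by excluded minors, bounds the clique-width, and allows edge-set quantifiers to be eliminated [10].

## 4 Twin-width

For twin-width, the parts of a decomposition interact with other parts on the same level, so a vertex must name parts that do not contain it. These names again cost $O(1)$ bits per level, and the danger is again that one name is used for two objects. We certify by a global sum that nearby objects have different names, and then evaluate the formula level by level.

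### 4.1 Scaffolds.

Two disjoint vertex sets are *mixed* if there is both an edge and a non-edge between them. We use twin-width only through the following result on short parallel contraction sequences.

**Lemma 4.1** (Bonnet, Geniet, Kim, Thomassé and Watrigant [6]). *For every $d$ there is a $D$ such that every graph of twin-width at most $d$ has vertex partitions $\mathcal P_0,\dots,\mathcal P_h$, with $h=O(\log n)$, as follows. We have $\mathcal P_0=\{V\}$, and $\mathcal P_h$ consists of singletons. Each part of $\mathcal P_{i-1}$ is a union of at most two parts of $\mathcal P_i$. Each part is mixed with at most $D$ other parts of its partition.*

A *scaffold* of depth $h$ on a graph consists of the following.

- A partition of $V$ into *blocks*. Each block $B$ has a *guard*, which is a vertex adjacent to all of $B$, and a *name*, which is a binary string of length $\operatorname{top}(B)\in\{1,\dots,h\}$. Vertices and subsets of $B$ inherit its top.
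- An *address* in $\{0,1\}^h$ for each vertex, extending the name of its block. Addresses are distinct within a block.
- A *level* in $\{1,\dots,h\}$ for each edge, no smaller than the top of either endpoint.

Let $0\le i\le h$. Split each block of top at most $i$ according to the first $i$ bits of the addresses. The resulting sets are the *$i$-ports*, and those bits are their names. The *$i$-cells* are the $i$-ports together with the blocks of top greater than $i$. In particular, there are no 0-ports, and the 0-cells are the blocks.

Let $G_i$ be the spanning subgraph formed by the edges of level greater than $i$. Let $H_i$ be obtained from $G_i$ by identifying each $i$-cell to a point. We write $d_i$ for distance in $H_i$, applied also to vertices and subsets of cells. As $i$ decreases, cells merge and edges appear, so $d_{i-1}\le d_i$.

Fix a constant $\rho\ge2$. The scaffold is *proper* if the following hold for every $i\ge1$.

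- **(S1)** Distinct $i$-ports $X,Y$ with $d_{i-1}(X,Y)\le\rho$ have distinct names.
- **(S2)** If an edge of level $i$ has its ends in $i$-ports $X$ and $Y$, then every pair in $X\times Y$ is an edge of level $i$. We then call $X$ and $Y$ *joined*.

For a block $C$, a *$C$-walk* in $H_i$ is a walk all of whose cells have top at least $\operatorname{top}(C)$. Let $W_s(B)$ be the set of blocks $C$ for which $H_0$ has a $C$-walk of length at most $s$ from $B$ to $C$.

**Lemma 4.2.** *A graph of twin-width at most $d$ has a proper scaffold of depth $O(\log n)$ with the following properties, where $M=2(D+1)^\rho$.*

*(a) No block's name equals, or is a prefix of, the name of another block.*

*(b) Each vertex $v$ has a prefix-closed set $\Sigma(v)$ of strings of length at most $h$, with at most $M$ of each length. It contains the name of every $i$-port $X$ with $d_{i-1}(v,X)\le\rho$.*

*(c) Every block $B$ has $|W_\rho(B)|\le(M+1)^\rho$.*

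*Proof.* The partitions of Lemma 4.1 form a binary tree. Name each part of $\mathcal P_i$ by the $i$-bit route to it; the names of the singletons in $\mathcal P_h$ are the addresses. The block of $v$ is the first part on its root path that has a common neighbor, and such a neighbor is its guard. This part exists because $v$ has a neighbor. Property (a) is immediate.

The level of an edge is the least $i$ for which its ends lie in completely adjacent parts of $\mathcal P_i$. Both parts then have common neighbors, so we obtain a scaffold. Its $i$-ports are parts of $\mathcal P_i$, which gives (S1) and (S2).

For (b), regard each $\mathcal P_i$ as a graph whose edges are the mixed pairs. Each $i$-cell lies in a part of $\mathcal P_i$, and each edge of $G_i$ connects equal or mixed parts. So distance in $\mathcal P_i$ is at most $d_i$.

Put into $\Sigma(v)$ the empty string and, for each $i\ge1$, the names of the parts of $\mathcal P_i$ whose parent is within distance $\rho$ of the part containing $v$ in $\mathcal P_{i-1}$. There are at most $M$ for each $i$, and they include the required names. The set is prefix-closed because mixed parts have equal or mixed parents.

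For (c), let $1\le s\le\rho$ and $t=\operatorname{top}(B)$. Take a $C$-walk witnessing $C\in W_s(B)$, with $C\ne B$. Since $\operatorname{top}(C)\le t$, there is a first block $B'$ after the start with top at most $t$.

The blocks before $B'$ have top at least $t$. They are therefore $(t-1)$-cells, and all edges incident with them belong to $G_{t-1}$. So $B'$ contains a $t$-port within $d_{t-1}$-distance $\rho$ of $B$. Distinct $t$-ports have distinct names here, so (b) leaves at most $M$ choices for $B'$. Since $C\in W_{s-1}(B')$, induction on $s$ gives $|W_s(B)|\le(M+1)^s$. ∎

In an honest label, $v$ first writes down $\Sigma(v)$ as a binary trie, and identifiers for the blocks in $W_\rho(B)$, where $B$ is its own block. This takes $O(\log n)$ bits. A reference to one of these blocks, or to a string of known length in $\Sigma(v)$, then takes $O(1)$ bits. Verifiers expand all references before comparing labels, so soundness does not depend on this encoding.

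### 4.2 Certifying a scaffold.

We repeatedly use one verification step, which we call *propagation*. Suppose each $i$-cell $X$ has sets $S(X)$ and $S'(X)$, stored at all its vertices, and a set $F(X)$ in which these vertices can test membership. We wish to verify
$$S'(X)=F(X)\cap\bigcup_{Y:\ d_i(X,Y)\le1}S(Y).$$
Each $v\in X$ stores and checks the part of the right-hand side contributed by itself and its neighbors in $G_i$. The guard sees all of $X$. It checks that the stored copies agree and that the contributions have union $S'(X)$. Each contribution is a subset of $S'(X)$, so the space at most doubles.

**Lemma 4.3.** *There is a verifier such that every accepted labeling describes a proper scaffold. Each label gives its owner's address, block and guard, and the names of the ports joined to each of its ports. For the scaffold of Lemma 4.2 there is an accepted labeling with $O(\log n)$ bits per label.*

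*Proof.* **The scaffold.** A vertex stores $h$, its address, its top and the identifier of its guard. It checks that its neighbors agree on $h$ and that its guard is a neighbor. Define a block to be the set of vertices with a given guard and name, and use this pair as the block's identifier. Each guard sees its blocks in full and checks that addresses are distinct within them.

For each $i$, the vertex $v$ stores a set $J_i(v)$ of $i$-bit strings, empty if $i<\operatorname{top}(v)$. It is meant to list the ports joined to its $i$-port. For each neighbor $u$, it checks that exactly one $i$ has the $i$-bit prefix of $u$'s address in $J_i(v)$. It also checks that its own $i$-bit prefix is in $J_i(u)$. Take this $i$ as the level of $uv$. We now have a scaffold.

**Condition (S1).** For every $i\ge1$, every $(i-1)$-cell $X$ and $0\le s\le\rho$, store two sets.

- $Z^i_s(X)$ consists of the blocks $C$ for which $H_{i-1}$ has a $C$-walk of length at most $s$ from $X$ to a cell inside $C$.
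- $N^i_s(X)$ consists of the pairs $(C,\beta)$ with $C\in Z^i_{\rho-s}(X)$ and $|\beta|=i$ for which $H_{i-1}$ has a $C$-walk of length at most $s$ from $X$ to a block named $\beta$.

The set $Z^i_0(X)$ contains only the block of $X$. The set $N^i_0(X)$ equals $Z^i_\rho(X)\times\{\beta\}$ if $X$ is a block with an $i$-bit name $\beta$, and is empty otherwise. With $Y$ ranging over $X$ and its neighbors in $H_{i-1}$, we have
$$Z^i_{s+1}(X)=\{C:\operatorname{top}(C)\le\operatorname{top}(X)\}\cap\bigcup_Y Z^i_s(Y),$$
$$N^i_{s+1}(X)=\{(C,\beta):C\in Z^i_{\rho-s-1}(X)\}\cap\bigcup_Y N^i_s(Y).$$
For the second identity, note that if $C\in Z^i_{\rho-s-1}(X)$ and $Y$ follows $X$ on a $C$-walk, then $C\in Z^i_{\rho-s}(Y)$. Propagation therefore verifies all these sets exactly.

Say that a block $B$ *reaches* $C$ if $C\in Z^t_\rho(B)$, where $t=\operatorname{top}(B)$. The guard of $B$ knows the number $r(B)$ of blocks that $B$ reaches. From the sets $N^i_\rho(X)$ with $X\subseteq C$, the guard of $C$ knows the set $N(C)$ of *names* of the blocks reaching $C$. Counting reaching pairs gives
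$$\sum_B r(B)\ \ge\ \sum_C|N(C)|,$$
with equality exactly when, for every $C$, the blocks reaching $C$ have distinct names. We certify equality by Lemma 2.1, each guard contributing the terms of its own blocks. The guard of $C$ also checks that no string in $N(C)$ is a proper prefix of another.

Suppose that (S1) fails for $i$-ports $X$ and $Y$. They lie in different blocks $B$ and $B'$, whose names are prefixes of the same string. Take a walk of length at most $\rho$ in $H_{i-1}$ between the cells containing $X$ and $Y$. Let $C$ be a block of minimum top that it visits.

Since $\operatorname{top}(B)\le i$, the portion from $X$ to $C$ projects to a $C$-walk in $H_{\operatorname{top}(B)-1}$. Thus $B$ reaches $C$, and likewise $B'$ does. This contradicts one of the two checks.

**Condition (S2).** Guards check that $J_i$ is constant on each $i$-port. Each vertex stores the preceding and following addresses in its block, in lexicographic order, and its guard checks them.

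For each $\beta\in J_i(v)$, the vertex $v$ checks that its neighbors with address prefix $\beta$ form a nonempty union of $i$-ports. It can do so using the stored addresses, because a port is an interval of its block.

Consider an edge of level $i$ between $X$ and $Y$, and let $\beta$ be the name of $Y$. Every $v\in X$ has $\beta\in J_i(v)$. So it is adjacent, by edges of level $i$, to all of some $i$-port $Y'$ named $\beta$. Since $d_{i-1}(Y,Y')\le2$, (S1) gives $Y'=Y$. This proves (S2) and shows that $J_i$ has its intended meaning.

**Size.** For the scaffold of Lemma 4.2, the count and the prefix test succeed by (a), and the remaining tests hold by definition. The sets stored at $v\in B$ for index $i$ mention only $i$-bit names in $\Sigma(v)$ and blocks in $W_\rho(B)$. By (b) and (c) they take $O(1)$ bits for each $i$. Everything else consists of $O(1)$ fields of $O(\log n)$ bits. ∎

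### 4.3 Local types.

Fix an integer $Q\ge0$, put $L=2^Q$ and $\rho=8L$, and consider a proper scaffold. The *$i$-profile* of a vertex $a$ lists the name and the distance $d_i(a,X)$ of every $i$-port $X$ with $d_i(a,X)\le L$.

Distances from a tuple are measured from its nearest entry. For a nonempty tuple $\bar a$, let $A_i^q(\bar a)$ consist of:

- the entries of $\bar a$ and their neighbors in $G_i$;
- the vertices of all $i$-ports within $d_i$-distance $2^q$ of $\bar a$.

All these vertices are within $d_i$-distance $2^q$ of $\bar a$.

Let $\operatorname{tp}_i^0(\bar a)$ record the inputs and $i$-profiles of the entries, and the equalities and $G_i$-adjacencies among them. For $1\le q\le Q$, put
$$\operatorname{tp}_i^q(\bar a)=\Big(\operatorname{tp}_i^{q-1}(\bar a),\ \big\{\operatorname{tp}_i^{q-1}(\bar ab):b\in A_i^q(\bar a)\big\}\Big).$$
The type of a tuple determines the type of any given reordering of it. Below, "determined" means by a function that does not depend on the graph or the scaffold.

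**Lemma 4.4.** *If $d_i(\bar a,\bar b)>2^{q+1}$, then $\operatorname{tp}_i^q(\bar a\bar b)$ is determined by $\operatorname{tp}_i^q(\bar a)$ and $\operatorname{tp}_i^q(\bar b)$.*

*Proof.* For $q=0$, there are no equalities or adjacencies between the tuples. For $q\ge1$, the first component is determined by induction. For the second, note that $A_i^q(\bar a\bar b)=A_i^q(\bar a)\cup A_i^q(\bar b)$. If $c\in A_i^q(\bar a)$, then $d_i(\bar ac,\bar b)>2^q$. So $\operatorname{tp}_i^{q-1}(\bar a\bar bc)$ is determined by $\operatorname{tp}_i^{q-1}(\bar ac)$ and $\operatorname{tp}_i^{q-1}(\bar b)$. The case $c\in A_i^q(\bar b)$ is symmetric. ∎

The *description* of an $i$-port $X$ consists of its name, whether its top is less than $i$, the names of the ports joined to it, and the set $\{\operatorname{tp}_i^Q(u):u\in X\}$. The *$i$-environment* of $v$ lists the description and the distance $d_{i-1}(v,X)$ of every $i$-port $X$ with $d_{i-1}(v,X)\le3L$.

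**Lemma 4.5.** *For $i\ge1$, the type $\operatorname{tp}_{i-1}^Q(v)$ is determined by $\operatorname{tp}_i^Q(v)$ and the $i$-environment of $v$.*

*Proof.* By (S1), the $i$-ports within $d_{i-1}$-distance $4L$ of $v$ have distinct names. So do the $(i-1)$-ports: there are none if $i=1$, and otherwise $d_{i-2}\le d_{i-1}$. In this region we may identify ports with their names.

Let $v$ and $v'$ have the same $i$-environment, possibly in different graphs. Put $r_q=2L-2^{q+1}$. We prove the following by induction on $q$; the lemma is the case $q=Q$.

> Suppose all entries of $\bar a$ and $\bar a'$ are within $d_{i-1}$-distance $r_q$ of $v$ and $v'$, respectively. If $\operatorname{tp}_i^q(\bar a)=\operatorname{tp}_i^q(\bar a')$, then $\operatorname{tp}_{i-1}^q(\bar a)=\operatorname{tp}_{i-1}^q(\bar a')$.

Let $q=0$. By (S2), two entries are adjacent in $G_{i-1}$ exactly when they are adjacent in $G_i$ or lie in joined $i$-ports. The profiles identify their ports, and the environment says which ports are joined.

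It remains to determine the $(i-1)$-profile of an entry $a$. The graph $H_{i-1}$ arises from $H_i$ by adding edges between joined ports and merging the $i$-ports that lie in one $(i-1)$-port. Two ports of the environment are merged exactly when both have top less than $i$ and their names share the first $i-1$ bits.

Form a weighted graph on $a$ and the ports of the environment. Give joins length 1 and merges length 0, and add edges for the $d_i$-distances listed in the profiles. The profile of a port is read from the types in its description.

Paths in this graph give upper bounds on $d_{i-1}$. Conversely, a walk of length at most $L$ in $H_{i-1}$ from $a$ to an $(i-1)$-port stays within distance $3L$ of $v$. Cutting it at its joins and merges gives a path in the weighted graph of no greater length. So the weighted graph determines the $(i-1)$-profile of $a$, and it is the same for the corresponding entry of $\bar a'$.

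Now let $q\ge1$. The first components agree by induction. Given $b\in A_{i-1}^q(\bar a)$, we have $d_{i-1}(v,b)\le r_q+2^q=r_{q-1}$. We find $b'$ with
$$d_{i-1}(v',b')\le r_{q-1}\quad\text{and}\quad \operatorname{tp}_i^{q-1}(\bar ab)=\operatorname{tp}_i^{q-1}(\bar a'b').\tag{1}$$

If $b\in A_i^q(\bar a)$, the equality of types supplies such a $b'$ in $A_i^q(\bar a')$.

Otherwise $b$ is incident with an edge of level $i$ or lies in an $(i-1)$-port. In both cases it lies in an $i$-port $X$, and hence $d_i(\bar a,b)>2^q$. The common environment supplies $b'$ in a port with the same name, with $d_{i-1}(v',b')=d_{i-1}(v,b)$ and $\operatorname{tp}_i^Q(b')=\operatorname{tp}_i^Q(b)$.

We also have $d_i(\bar a',b')>2^q$. If not, the name of $X$ would occur with distance at most $2^q$ in the profile of an entry of $\bar a'$, and so of $\bar a$. Since names are distinct near $v$, this would give $d_i(\bar a,X)\le2^q$. Lemma 4.4 now yields (1).

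By (1) and induction, $\operatorname{tp}_{i-1}^{q-1}(\bar ab)=\operatorname{tp}_{i-1}^{q-1}(\bar a'b')$. Because nearby $(i-1)$-ports have distinct names, membership of $b$ in $A_{i-1}^q(\bar a)$ can be read from $\operatorname{tp}_{i-1}^0(\bar ab)$. Hence $b'\in A_{i-1}^q(\bar a')$. Exchanging the roles of the two graphs shows that the second components agree. ∎

### 4.4 A proof labeling scheme for first-order properties.

**Theorem 4.6.** *For every $d$ and every first-order sentence $\varphi$, there is a proof labeling scheme of size $O(\log n)$ for $\varphi$ on the graphs of twin-width at most $d$.*

*Proof.* By a theorem of Schwentick and Barthelmann [22], $\varphi$ is equivalent to a sentence $\exists x_1\cdots\exists x_m\forall y\,\psi$ in which every quantifier of $\psi$ ranges over the vertices within a fixed distance $r$ of $y$.

The prover chooses $x_1,\dots,x_m$. It tells each vertex which $x_j$ it equals or is adjacent to, and the truth values of all atomic formulas on $x_1,\dots,x_m$. Lemma 2.1 certifies that each $x_j$ is claimed exactly once. Each vertex checks its adjacency bits. Neighbors must agree on the truth values, which the $x_j$ check. We treat these $O(1)$ bits as additional input.

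A quantifier over the ball of radius $r$ can be replaced by $r$ quantifiers, each ranging over the closed neighborhood of an earlier variable. Thus $\psi$ becomes a formula $\theta(y)$ with only such quantifiers. Let $Q$ be its quantifier depth, and define $L$ and $\rho$ as in Section 4.3. We have $G_0=G$ and there are no 0-ports, so $A_0^q(\bar a)$ is the closed neighborhood of $\bar a$. By induction on formulas, $\operatorname{tp}_0^Q(v)$ determines whether $\theta(v)$ holds.

The labels certify a proper scaffold by Lemma 4.3. In addition, each vertex $v$ stores $\operatorname{tp}_i^Q(v)$ for $0\le i\le h$. For $i\ge1$ and $0\le s\le3L$, it stores the set of descriptions of the $i$-ports within $d_{i-1}$-distance $s$. These sets give its $i$-environment. They are checked as follows.

1. The type at level $h$ is checked from the address and input of $v$. This is possible because $G_h$ has no edges and the $h$-ports are singletons.
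2. The guard checks the descriptions at distance 0 against the stored types. Larger distances are checked by propagation.
3. The vertex checks each type at level $i-1$ against its type and environment at level $i$, using the function of Lemma 4.5.
4. It checks that its type at level 0 makes $\theta$ true.

If all vertices accept, downward induction on $i$ shows that all stored types and environments are correct. Then $\theta$ holds at every vertex, and $G$ satisfies $\varphi$.

Conversely, suppose $G$ has twin-width at most $d$ and satisfies $\varphi$. Use the scaffold of Lemma 4.2 and the true types. The type $\operatorname{tp}_i^Q(u)$ mentions only ports within $d_i$-distance $3L$ of $u$. So for $i\ge1$, everything just stored at $v$ for level $i$ mentions only $i$-ports within $d_{i-1}$-distance $6L\le\rho$. Their names are among the at most $M$ strings of length $i$ in $\Sigma(v)$. At level 0 no names occur.

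Over a bounded set of names there are boundedly many types and descriptions. Each level therefore costs $O(1)$ bits, and there are $O(\log n)$ levels. ∎
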